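\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\E{\mathbb E}\def\BB{\mathbb B}\def\II{\mathbb I}
\def\D{\mathscr D}\def\d{\mathrm d}\def\e{\mathrm e}\def\ii{\mathrm i}
\def\Ric{\mathrm{Ric}}\def\Hess{\mathrm{Hess}}
\def\sn{\operatorname{sn}}\def\cs{\operatorname{cs}}\def\re{\operatorname{Re}}\def\tr{\operatorname{tr}}
\def\<{\langle}\def\>{\rangle}\def\nn{\nabla}\def\pp{\partial}
\def\kk{\kappa}\def\oo{\omega}\def\la{\lambda}\def\vv{\varepsilon}\def\si{\sigma}\def\ze{\zeta}

\title{\bf A Bishop--Gromov Theorem for the Heat Semigroup and Optimal Harnack Inequalities in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
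\maketitle

\begin{abstract}
We consider a diffusion operator, not necessarily symmetric, on a manifold with empty or convex boundary, under the curvature-dimension condition of a sphere or a hyperbolic space. We prove that its heat kernel, divided by the on-diagonal heat kernel of the model space, is non-decreasing in time. In positive curvature we prove more. For $0\le f\le1$, the radius of the spherical cap which holds the amount of heat $P_tf(x)$ at time $t$ is non-decreasing in $t$. Consequently, every convex divergence between $p_s(x,\cdot)$ and $p_t(x,\cdot)$ is largest on the sphere. This gives the optimal constants in the Harnack, power-Harnack, log-Harnack and entropy inequalities between two times. The on-diagonal bounds of Cheeger--Yau and B\'erard--Gallot are the two limiting cases.
\end{abstract}

\section{Introduction}

Throughout the paper $M$ is a smooth, connected, complete $n$-dimensional Riemannian manifold whose boundary $\pp M$ is empty or convex, and $L=\Delta+Z$ with $Z$ a smooth vector field. We write $P_t$ for the (Neumann) semigroup of $L$, and $p_t(x,y)$ for its kernel with respect to a measure $\mu$ with smooth positive density. For a real number $N\ge\max\{n,2\}$ we consider the curvature-dimension condition of Bakry and \'Emery \cite{BE},
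\begin{equation}\label{CD}
\Ric(X,X)-\<\nn_XZ,X\>-\frac{\<Z,X\>^2}{N-n}\ge (N-1)\kk|X|^2,\qquad X\in TM,
\end{equation}
where $Z=0$ and the third term is omitted if $N=n$. A non-zero $\kk$ can be scaled to $\pm1$, and we shall always do so.

For $N=\infty$, Wang \cite{W97,W10} compared $P_t(x,\cdot)$ with $P_t(y,\cdot)$ through a power-Harnack inequality, a log-Harnack inequality and a heat kernel entropy inequality. His constants are those of the Gaussian model, and each inequality is equivalent to the curvature bound. The dimension enters when one compares two different \emph{times}. If $\Ric\ge0$, the estimate of Li and Yau \cite{LY} shows that $t^{n/2}P_tf(x)$ is non-decreasing for $f\ge0$, and $\R^n$ shows that this is optimal.

For $\kk\ne0$ there are many estimates of this kind, see \cite{LY,BQ99,LX,BBG} and the references there, but their constants are not those of the model space. For instance, the inequality of Bakry, Bolley and Gentil \cite{BBG}, which improves the classical ones, bounds $-\pp_t\log P_tf$ for large $t$ by about $N(N-1)/4$ when $\kk=-1$, and by a multiple of $\e^{-(N-1)t}$ when $\kk=1$. The model spaces give $(N-1)^2/4$ and a multiple of $\e^{-Nt}$. Log-Harnack and entropy inequalities between two times were obtained in \cite{W11}, again without the model constants. Sharp comparisons with the model are known at the two ends of the time axis. They are the lower bound of Cheeger and Yau \cite{CY}, which comes from the Laplacian comparison theorem, and the upper bound of B\'erard and Gallot \cite{BG}, which comes from the L\'evy--Gromov inequality. Our aim is to prove the monotonicity formula which lies between them.

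Let us describe the models. Put $\oo=(N-1)/2$. For $\kk=1$, let $m$ be the probability measure on $[0,\pi]$ proportional to $\sin^{N-1}r\,\d r$, and let
\begin{equation}\label{q+}
q_t(r)=\sum_{k\ge0}d_k(r)\e^{t\la_k},\qquad d_k(r)=\frac{k+\oo}{\oo}\,C_k^{\oo}(\cos r),\quad \la_k=-k(k+2\oo),
\end{equation}
where $C_k^\oo$ are the Gegenbauer polynomials. This is the strictly positive density, with respect to $m$, of the diffusion generated by $\pp_r^2+(N-1)\cot r\,\pp_r$ and started at $0$. Thus
$$V_t(R):=\int_0^Rq_t\,\d m$$
is the amount of heat in the cap of radius $R$ around a unit source on the $N$-sphere. For $\kk=-1$ we only need
\begin{equation}\label{q-}
q_t(0):=\int_0^\infty \e^{-t(\xi^2+\oo^2)}\,\xi\sinh(\pi\xi)\,|\Gamma(\oo+\ii\xi)|^2\,\d\xi .
\end{equation}
For integer $N$ this is a constant multiple of the on-diagonal heat kernel of the hyperbolic space $\mathbb H^N$, see \cite{Ko}.

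\begin{thm}\label{T1}
Assume \eqref{CD} with $\kk=1$, and let $x\in M$.
\begin{enumerate}
\item[$(1)$] For every measurable $f$ with $0\le f\le1$ and every $R\in[0,\pi]$, the function
$$t\mapsto\frac{P_tf(x)-V_t(R)}{q_t(R)}$$
is non-decreasing on $(0,\infty)$. In particular, the radius $R(t)$ defined by $P_tf(x)=V_t(R(t))$ is non-decreasing in $t$.
\item[$(2)$] For every bounded measurable $f\ge0$,
$$\frac{q_s(\pi)}{q_t(\pi)}\,P_tf(x)\le P_sf(x)\le\frac{q_s(0)}{q_t(0)}\,P_tf(x),\qquad 0<s<t.$$
\item[$(3)$] For every convex function $\Phi$ on $(0,\infty)$,
$$\int_M\Phi\Big(\frac{p_s(x,y)}{p_t(x,y)}\Big)p_t(x,y)\,\mu(\d y)\le\int_0^\pi\Phi\Big(\frac{q_s}{q_t}\Big)q_t\,\d m,\qquad s,t>0.$$
\item[$(4)$] For every bounded measurable $f>0$, $\alpha>1$ and $s,t>0$,
\begin{align*}
(P_sf(x))^\alpha&\le P_tf^\alpha(x)\bigg(\int_0^\pi\Big(\frac{q_s}{q_t}\Big)^{\frac1{\alpha-1}}q_s\,\d m\bigg)^{\alpha-1},\\
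P_s\log f(x)&\le\log P_tf(x)+\int_0^\pi q_s\log\frac{q_s}{q_t}\,\d m.
\end{align*}
\end{enumerate}
\end{thm}

On the unit sphere, with $N=n$, the function in (1) vanishes when $f$ is the indicator of $B(x,R)$, and (3) is an equality. The constants in (2) and (4) are optimal there for all $s$ and $t$. The case $R=0$ of (1) also holds in negative curvature, and it is the heat kernel counterpart of the Bishop--Gromov theorem.

\begin{thm}\label{T2}
Assume \eqref{CD} with $\kk=1$ or $\kk=-1$. Then for all $x,y\in M$ the function
$$t\mapsto \frac{p_t(x,y)}{q_t(0)}$$
is non-decreasing on $(0,\infty)$. If $N=n$ and $\pp M=\emptyset$, it is strictly increasing unless $x=y$ and $M$ is isometric to the simply connected space form of curvature $\kk$.
\end{thm}

For example, on a complete $3$-manifold with $\Ric\ge-2$ the function $t^{3/2}\e^tP_tf(x)$ is non-decreasing for every $f\ge0$. Yu and Zhao \cite{YZ} asked whether an inequality $\beta|\nn\log u|^2-\pp_t\log u\le\gamma$, valid at time $t$ for positive solutions on the space form, must hold on every manifold with the same Ricci lower bound. Theorem \ref{T2} gives a positive answer for $\beta=0$. We make no claim about $\beta>0$, or about comparisons between two different points. We also do not know whether Theorem \ref{T1}(1) has an analogue for $\kk=-1$ and $R>0$.

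The proof has two independent parts. On the sphere, let $H_t$ be the operator whose kernel is the heat kernel multiplied by the cosine of the distance. It is an entire function of the Laplacian, so it makes sense on any $M$, and in Section 2 we bound it by a submartingale argument. In Section 3 we show that a suitable combination of $P_t$ and $\pp_tP_t$ is a mixture of the operators $H_\tau-(\cos R)P_\tau$ with a \emph{positive} mixing measure. This is the main step, and it rests on the fact that $\cosh\sqrt z-\cos R$ has only real zeros. The two theorems are proved in Sections 4 and 5, and applied to the heat trace and to the convergence to equilibrium in Section 6. Some standard analytic facts are collected in the Appendix.

\section{An auxiliary family of operators}

Write $(\sn,\cs)=(\sin,\cos)$ if $\kk=1$ and $(\sn,\cs)=(\sinh,\cosh)$ if $\kk=-1$. For $\la\in\C$ let $\ze^2=\oo^2-\kk\la$, and define
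\begin{equation}\label{gh}
\hat g_t(\la)=\e^{t(\la-\kk)}\frac{\sinh2t\ze}{\ze},\qquad
\hat h_t(\la)=\e^{t(\la-\kk)}\Big(\cosh2t\ze-\kk\oo\frac{\sinh2t\ze}{\ze}\Big).
\end{equation}
Both functions are even in $\ze$, hence entire in $\la$. Since $\la=\kk(\oo^2-\ze^2)$, we also have
\begin{equation}\label{h2}
\hat h_t(\la)=\frac{\ze+\oo}{2\ze}\,\e^{\kk t(\oo^2-(\ze+1)^2)}+\frac{\ze-\oo}{2\ze}\,\e^{\kk t(\oo^2-(\ze-1)^2)}.
\end{equation}
For $\kk=1$ and $\la=\la_k$ we may take $\ze=k+\oo$. Then \eqref{h2} and the recurrence $2(k+\oo)uC_k^\oo(u)=(k+1)C_{k+1}^\oo(u)+(k+2\oo-1)C_{k-1}^\oo(u)$ give
\begin{equation}\label{cosq}
\sum_{k\ge0}d_k(r)\hat h_t(\la_k)=q_t(r)\cos r,\qquad r\in[0,\pi],\ t>0.
\end{equation}

Let $\D$ be the space of functions $P_\vv f$ with $\vv>0$ and $f$ bounded and measurable. Under \eqref{CD} the semigroup is analytic on the uniform closure $\BB$ of $\D$, so that $G_t:=\hat g_t(L)$ and $H_t:=\hat h_t(L)$ are bounded operators on $\BB$; see the Appendix. For real $f\in\D$, the functions $g=G_tf$ and $h=H_tf$ are real and smooth on $[0,\infty)\times M$, and satisfy the Neumann condition. Moreover $h$ and $\nn g$ are bounded on finite time intervals (Lemma \ref{LA}). Differentiating \eqref{gh} we find
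\begin{equation}\label{sys}
\begin{aligned}
\pp_tg&=Lg+(N-2)\kk g+2h, &\quad g|_{t=0}&=0,\\
\pp_th&=Lh-N\kk h-2\kk Lg, &\quad h|_{t=0}&=f.
\end{aligned}
\end{equation}
For $\kk=1$ the pair $(h,\nn g)$ is a section of $\R\oplus TM$, the tangent bundle of the cone over $M$. The use of this bundle to compare a manifold with the sphere goes back to Ruh \cite{Ru} and Gallot \cite{Ga}. Inequality \eqref{Boch} below is a regularized form of the self-improved Bochner inequality of Bakry and Qian \cite{BQ00}.

\begin{prp}\label{P2}
Assume \eqref{CD}. Let $f\in\D$ with $0\le f\le1$, and let $t>0$. If $\kk=1$, then
\begin{equation}\label{H+}
H_tf-(\cos R)P_tf\le\int_0^R(\cos r-\cos R)\,q_t(r)\,m(\d r),\qquad R\in[0,\pi].
\end{equation}
If $\kk=-1$, then $H_tf\ge P_tf$.
\end{prp}

\begin{proof}
(a) For $\vv>0$ put
$$w=\sqrt{|\nn g|^2+\vv^2},\qquad v=\frac{\nn g}{w},\qquad Y=Lg-\Hess_g(v,v).$$
The matrix $\Pi=I-v\otimes v$ is positive definite with trace $n-|v|^2$. By the Cauchy--Schwarz inequality,
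$$\|\Hess_g\|^2-|\Hess_g(v,\cdot)|^2=\tr(\Pi\,\Hess_g^2)\ge\frac{(\Delta g-\Hess_g(v,v))^2}{n-|v|^2}.$$
Hence the Bochner formula and \eqref{CD} give
\begin{equation}\label{Boch}
\begin{split}
w\,(Lw-\nn_vLg)&=\|\Hess_g\|^2-|\Hess_g(v,\cdot)|^2+(\Ric-\nn Z)(\nn g,\nn g)\\
&\ge\frac{Y^2}{N-|v|^2}+(N-1)\kk|\nn g|^2.
\end{split}
\end{equation}

Let $J=(0,\pi)$ if $\kk=1$ and $J=(0,\infty)$ if $\kk=-1$. On $[0,\infty)\times M\times J$ consider the function and the operator
$$\Psi=\kk h\cs r+w\sn r,\qquad \mathscr A=L+\pp_r^2+(N-1)\frac{\cs r}{\sn r}\,\pp_r-2\pp_r\nn_v .$$
Using \eqref{sys}, $\kk^2=1$ and $\nn_vw=\Hess_g(v,v)$, we compute
\begin{align*}
(\mathscr A-\pp_t)(\kk h\cs r)&=2\sn r\,\nn_vh+2\cs r\,Lg,\\
(\mathscr A-\pp_t)(w\sn r)&=\sn r\Big(Lw-\nn_vLg-\kk w-(N-2)\kk\frac{|\nn g|^2}{w}-2\nn_vh\Big)\\
&\qquad+(N-1)\frac{w\cs^2r}{\sn r}-2\cs r\,\Hess_g(v,v).
\end{align*}
We add these, insert \eqref{Boch} and minimize over $Y$. Since $1-|v|^2=\vv^2/w^2$ and $\cs^2+\kk\sn^2=1$, we obtain
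\begin{equation}\label{sub}
\begin{split}
(\mathscr A-\pp_t)\Psi&\ge\frac{Y^2\sn r}{(N-|v|^2)w}+2Y\cs r+(N-1)\frac{w\cs^2r}{\sn r}-\frac{\kk\vv^2\sn r}{w}\\
&\ge-\frac{\vv^2}{w\sn r}\ge-\frac{\vv}{\sn r}.
\end{split}
\end{equation}
On $\pp M$, let $\mathbf n$ be the inward unit normal and $\II\ge0$ the second fundamental form. The Neumann condition gives $\mathbf nh=0$ and $\mathbf nw=\II(\nn g,\nn g)/w\ge0$. So $\mathbf n\Psi\ge0$.

(b) Let $X_s$ be the reflecting $L$-diffusion started at $x$. It is non-explosive (see \cite{W14}), and its martingale part is $\sqrt2\,U_s\d B_s$, where $U_s$ is a horizontal frame and $B$ is an $n$-dimensional Brownian motion. Let $v_s=v(t-s,X_s)$, and let $B'$ be an independent one-dimensional Brownian motion. Then
$$b_s=\int_0^s\<v_u,U_u\d B_u\>+\int_0^s\sqrt{1-|v_u|^2}\,\d B'_u$$
is a Brownian motion on $[0,t]$. For $r_0\in J$, let $r_s$ solve
$$\d r_s=-\sqrt2\,\d b_s+(N-1)\frac{\cs r_s}{\sn r_s}\,\d s .$$
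Since $N\ge2$, this process stays in $J$. Its law does not depend on $\vv$. The process $\cs r_s$ solves an equation whose coefficients have linear growth, so $\E\sup_{s\le t}|\cs r_s|<\infty$. The drift of $\sn r_s$ is $(N-1)/\sn r_s-N\kk\sn r_s$, so that also $\E\int_0^t\d s/\sn r_s<\infty$.

By It\^o's formula, the drift of $\Psi(t-s,X_s,r_s)$ is $(\mathscr A-\pp_t)\Psi\,\d s$ plus a non-negative boundary term. Since $|\Psi|\le C(1+|\cs r|)$, localization and \eqref{sub} yield
$$\kk H_tf(x)\cs r_0\le\Psi(t,x,r_0)\le\kk\,\E[f(X_t)\cs r_t]+\vv\,\E\Big[\sn r_t+\int_0^t\frac{\d s}{\sn r_s}\Big].$$
If $\kk=-1$, we use $\E[f(X_t)\cosh r_t]\ge P_tf(x)$. If $\kk=1$, we use
$$\E[f(X_t)\cos r_t]\le(\cos R)P_tf(x)+\E(\cos r_t-\cos R)^+.$$
Now let $\vv\to0$ and then $r_0\to0$. For $\kk=1$ the law of $r_t$ converges to $q_t\,\d m$, and the proof is complete.
\end{proof}

\section{A mixture formula}

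This section does not involve the manifold. We fix $t>0$ and assume that either $\kk=1$ and $R\in[0,\pi]$, or $\kk=-1$ and $R=0$.

\begin{prp}\label{P3}
Let $c=\pp_t\log q_t(R)$. There is a finite positive measure $\si$, carried by $[t,\infty)$ if $\kk=1$ and by $(0,t]$ if $\kk=-1$, such that
\begin{equation}\label{mix}
\int\big(\hat h_\tau(\la)-\e^{\tau\la}\cos R\big)\,\si(\d\tau)=\kk(c-\la)\e^{t\la}.
\end{equation}
If $\kk=-1$, this holds for all $\la\in\C$. If $\kk=1$, it holds for $\la=0$ and for $\la=\oo^2-\ze^2$ with $|\arg(\ze-1)|<\pi/4$, and moreover
\begin{equation}\label{tail}
\int\e^{(\oo^2-\delta)\tau}\si(\d\tau)<\infty,\qquad\delta>0.
\end{equation}
\end{prp}

By \eqref{h2}, formula \eqref{mix} is a difference equation in $\ze$. We shall transform it into a first order differential equation, and we need a solution which is the Laplace transform of a positive measure. Put
$$\beta=-\frac{\kk}{4t},\qquad E(z)=\cosh\sqrt z-\cos R .$$
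We first treat the equation with a polynomial in place of $E$. The tool is Laguerre's rule of signs \cite[Part Five, Problem 80]{PS}: if a non-zero function $\psi$ has at most $k$ changes of sign, then $a\mapsto\int\e^{a\xi}\psi(\xi)\d\xi$ has at most $k$ zeros, counted with multiplicity, in any open interval on which the integral converges absolutely.

\begin{lem}\label{L1}
Let $Q$ be a real polynomial of degree $d\ge3$ with positive leading coefficient and simple zeros $0>z_1>\dots>z_d$. Put $z_*=0$ if $\kk=1$ and $z_*=z_2$ if $\kk=-1$. Then there are a function $\varphi>0$ on $(\beta,\infty)$ and a real affine function $\ell(z)=\ell_1z+\ell_0$ with $\ell_1/\beta>0$, such that $F(z)=\int_\beta^\infty\e^{-az}\varphi(a)\d a$ converges for $\re z>z_*$ and
\begin{equation}\label{odeQ}
(\oo-1)Q'F-QF'=\ell(z)\e^{-\beta z}.
\end{equation}
Moreover, $F(z)=O(|z|^{1-d})$ along vertical lines.
\end{lem}

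\begin{proof}
Let $I_j=(z_{j+1},z_j)$ for $1\le j\le d$, where $z_{d+1}=-\infty$. We use the $d-1$ intervals $I_1,\dots,I_{d-1}$ if $\kk=1$, and the $d-1$ intervals $I_2,\dots,I_d$ if $\kk=-1$. Let $\psi$ equal $c_j|Q|^{\oo-1}$ on each chosen $I_j$ and vanish elsewhere, and put
$$\varphi(a)=\int\e^{a\xi}\psi(\xi)\,\d\xi .$$
Since $\oo>0$, the integral converges for all real $a$ if $\kk=1$, and for all $a>0$ if $\kk=-1$. In both cases it converges near $[\beta,\infty)$.

Choose the $d-1$ constants $c_j$, not all zero, so that $\varphi^{(i)}(\beta)=0$ for $0\le i\le d-3$. The function $\psi$ has at most $d-2$ changes of sign. By Laguerre's rule, the zero at $\beta$ has order exactly $d-2$, and $\varphi$ has no other zero. After a change of sign we have $\varphi>0$ on $(\beta,\infty)$ and $\varphi^{(d-2)}(\beta)>0$.

On each interval $(Q\psi)'=\oo Q'\psi$, and $\e^{a\xi}Q\psi$ vanishes at both ends. Therefore
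\begin{equation}\label{odea}
a\,Q(\pp_a)\varphi+\oo\,Q'(\pp_a)\varphi=\int\pp_\xi\big(\e^{a\xi}Q\psi\big)\,\d\xi=0.
\end{equation}
Every derivative of $\varphi$ is $O(\e^{az_*})$ as $a\to\infty$. So, for $\re z>z_*$,
$$\int_\beta^\infty\e^{-az}\varphi^{(j)}(a)\,\d a=z^jF(z)-\e^{-\beta z}\sum_{d-2\le i<j}z^{j-1-i}\varphi^{(i)}(\beta).$$
The case $j=d-1$ gives the decay of $F$. The formula also shows that $Q(\pp_a)\varphi$ has transform $QF-k(z)\e^{-\beta z}$, with $k$ affine of positive slope, and that $Q'(\pp_a)\varphi$ has transform $Q'F-k_0\e^{-\beta z}$, with $k_0$ constant. Multiplication by $a$ corresponds to $-\d/\d z$. Hence \eqref{odea} becomes \eqref{odeQ} with $\ell=\beta k-k'+\oo k_0$.
\end{proof}

\begin{lem}\label{L2}
There are a positive measure $\nu$ on $[\beta,\infty)$ and a non-zero real affine function $\ell(z)=\ell_1z+\ell_0$ with $\ell_1/\beta\ge0$, such that $F(z)=\int\e^{-az}\nu(\d a)$ converges for $\re z>1$ and
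\begin{equation}\label{odeE}
(\oo-1)E'F-EF'=\ell(z)\e^{-\beta z}.
\end{equation}
If $\kk=-1$, then $\int\e^a\nu(\d a)<\infty$, so that \eqref{odeE} holds for $\re z>-1$. If $\kk=1$, then
\begin{equation}\label{orth}
\int_{2-\ii\infty}^{2+\ii\infty}E(z)^{-\oo}\ell(z)\e^{-\beta z}\,\d z=0.
\end{equation}
\end{lem}

\begin{proof}
Let $e_1\le e_2\le\cdots$ be the numbers $(R+2\pi k)^2$, $k\in\mathbb Z$. The function $E$ is entire of order $1/2$, and its zeros, with multiplicity, are the $-e_j$. By Hadamard's theorem the polynomials
$$Q_d(z)=E(1)\prod_{j=1}^d\frac{z+e_j+jd^{-3}}{1+e_j+jd^{-3}}$$
converge to $E$ locally uniformly. Their zeros are simple and negative. On $\{\re z\ge1\}$ each factor has modulus at least one, so $|Q_d(z)|\ge c_0|z|^6$ there for $d\ge6$, with $c_0>0$ independent of $d$. Powers of $Q_d$ and $E$ on this half-plane are taken positive on the real axis.

Apply Lemma \ref{L1} to $Q_d$, and normalize the resulting $F_d$ and $\ell^{(d)}$ so that the coefficients of $\ell^{(d)}$ form a unit vector. Along a subsequence $\ell^{(d)}\to\ell\ne0$. Equation \eqref{odeQ} says that $(Q_d^{1-\oo}F_d)'=-Q_d^{-\oo}\ell^{(d)}\e^{-\beta z}$. If $\kk=1$, then $Q_d^{1-\oo}F_d=O(|z|^{1-d\oo})$ tends to zero at both ends of each vertical line. If $\kk=-1$, it tends to zero as $\re z\to+\infty$ along horizontal lines, because $\beta>0$. Thus
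$$F_d(z)=Q_d(z)^{\oo-1}\int_z^\infty Q_d(u)^{-\oo}\ell^{(d)}(u)\e^{-\beta u}\,\d u,\qquad\re z>1,$$
where the path is $z+\ii\R_+$ if $\kk=1$ and $z+\R_+$ if $\kk=-1$. For $\kk=1$ we also get \eqref{orth} with $Q_d,\ell^{(d)}$ in place of $E,\ell$.

Since $6\oo\ge3$, dominated convergence gives \eqref{orth}, and shows that $F_d$ converges pointwise on $\{\re z>1\}$. The convergence is locally uniform, as $|F_d(z)|\le F_d(\re z)$. By the continuity theorem \cite[XIII.1, Theorem 2a]{Fe}, the limit $F$ is the Laplace transform of a positive measure $\nu$ on $[\beta,\infty)$, which is the vague limit of the measures $\varphi_d(a)\d a$. It satisfies \eqref{odeE}.

Finally let $\kk=-1$. Here $e_1=0$ and $e_2=4\pi^2$, so $K_d:=F_d(-1)$ is finite. It suffices to show that $K_d$ is bounded. Suppose that $K_d\to\infty$ along a subsequence. The functions $F_d/K_d$ are bounded by one on $\{\re z>-1\}$ and tend to zero on $\{\re z>1\}$. By Vitali's theorem they tend to zero at $z=-\frac12$. On $[-1,-\frac12]$, where $E$ has no zero, they solve the linear equation \eqref{odeQ} with right-hand side tending to zero. Hence $F_d(-1)/K_d\to0$, which is absurd.
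\end{proof}

\begin{proof}[Proof of Proposition \ref{P3}]
(a) Let $\int^*$ stand for $\int_\R$ if $\kk=-1$. If $\kk=1$, let it stand for $\ii^{-1}$ times the integral along the curve $\{\sqrt z:\re z=2\}$, oriented upwards. For $\ze>0$ and $a\ge\beta$,
\begin{equation}\label{gauss}
\int^*\e^{-au^2-\ze u}\,\d u=\begin{cases}\sqrt{\pi/|a|}\;\e^{\ze^2/(4a)},&\kk a<0,\\ 0,&\text{otherwise}.\end{cases}
\end{equation}
For $\kk=-1$ this is the Gaussian integral. For $\kk=1$ it is the inversion formula for the Laplace transform $z^{-1/2}\e^{-\ze\sqrt z}$. Define
$$W(\ze)=\int^*F(u^2)\e^{-\ze u}\,\d u,\qquad\ze>0.$$
If $\kk=-1$, then $F(u^2)$ and $F'(u^2)$ are $O(\e^{-\beta u^2})$. If $\kk=1$, they are bounded on the curve, where $\re u\ge|u|/\sqrt2$. So the integral converges and Fubini's theorem applies. By \eqref{gauss} and the substitution $\tau=-\kk/(4a)$,
\begin{equation}\label{W}
W(\ze)=\int\e^{\kk\tau(\oo^2-\ze^2)}\,\si(\d\tau)
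\end{equation}
for a positive measure $\si$ carried by the stated interval. Its mass is $W(\oo)<\infty$. If $\kk=1$, then \eqref{tail} holds because $W(\sqrt\delta)<\infty$. If $\kk=-1$, then $\si$ integrates all negative powers of $\tau$, because $\int\e^a\nu(\d a)<\infty$.

Let $\ze>1$. We have
$$(\ze+\oo)\e^{-u}+(\ze-\oo)\e^{u}-2\ze\cos R=2\ze E(u^2)-2\oo\,\pp_u[E(u^2)].$$
An integration by parts and \eqref{odeE} then give
\begin{align*}
&(\ze+\oo)W(\ze+1)+(\ze-\oo)W(\ze-1)-2\ze W(\ze)\cos R\\
&\quad=4\int^*u\,\big[EF'+(1-\oo)E'F\big](u^2)\,\e^{-\ze u}\,\d u
=-4\int^*u\,\ell(u^2)\,\e^{-\beta u^2-\ze u}\,\d u\\
&\quad=\frac{2\ze}{\beta}\sqrt{\frac{\pi}{|\beta|}}\,\Big(\frac{\ell_1\ze^2}{4\beta^2}+\frac{3\ell_1}{2\beta}+\ell_0\Big)\e^{\ze^2/(4\beta)},
\end{align*}
where the last step follows by differentiating \eqref{gauss}. We divide by $2\ze$ and use \eqref{h2}, \eqref{W} and $\ze^2=\oo^2-\kk\la$. The result is
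\begin{equation}\label{mix2}
\int\big(\hat h_\tau(\la)-\e^{\tau\la}\cos R\big)\,\si(\d\tau)=\kk(A_0-A_1\la)\e^{t\la},
\end{equation}
with $(A_0,A_1)\ne(0,0)$, and with $A_1\ge0$ because $\ell_1/\beta\ge0$. By analytic continuation, \eqref{mix2} holds for all $\la$ if $\kk=-1$, and for $|\arg(\ze-1)|<\pi/4$ if $\kk=1$.

We claim that
\begin{equation}\label{AA}
A_0\,q_t(R)=A_1\,\pp_tq_t(R).
\end{equation}
Since $q_t(R)>0$, this implies $A_1>0$ and $A_0=cA_1$. Replacing $\si$ by $\si/A_1$ then gives \eqref{mix}.

(b) Let $\kk=1$. The generating function of the Gegenbauer polynomials gives
$$E(u^2)^{-\oo}=2^\oo\sum_{k\ge0}C_k^\oo(\cos R)\,\e^{-(k+\oo)u},\qquad\re u>0 .$$
We insert this into \eqref{orth} and integrate term by term. By the last step of the computation in (a), which is valid for every $\ze>0$,
$$-4\int^*u\,\ell(u^2)\e^{-\beta u^2-(k+\oo)u}\,\d u=2(k+\oo)(A_0-A_1\la_k)\e^{t\la_k}.$$
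Hence $\sum_kd_k(R)(A_0-A_1\la_k)\e^{t\la_k}=0$, which is \eqref{AA}.

It remains to prove \eqref{mix2} for $\la=\la_0=0$. Multiply each side of \eqref{mix2} at $\la=\la_k$ by $d_k(R)$ and sum over $k\ge0$; the series converge uniformly in $\tau\ge t$. The left sides add up to zero by \eqref{cosq}, and the right sides add up to zero by \eqref{AA}. For $k\ge1$ the two sides agree, since $k+\oo>1$. So they agree for $k=0$ too.

(c) Let $\kk=-1$, and put $S(\ze)=\sin(\pi\ze)\Gamma(\oo+\ze)\Gamma(\oo-\ze)$. This function is odd, and $-\ii\xi S(\ii\xi)$ is the weight in \eqref{q-}. The function $(\ze+\oo)S(\ze)$ is holomorphic with polynomial growth on $-1\le\re\ze\le0$, and its value at $\ze-1$ equals $(\ze-\oo)S(\ze)$. Shifting the contour, we get
$$\int_{\ii\R}(\ze+\oo)S(\ze)\e^{\tau(\ze+1)^2}\d\ze=\int_{\ii\R}(\ze-\oo)S(\ze)\e^{\tau\ze^2}\d\ze=\int_{\ii\R}\ze S(\ze)\e^{\tau\ze^2}\d\ze .$$
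The substitution $\ze\mapsto-\ze$ shows that $\int_{\ii\R}(\ze-\oo)S(\ze)\e^{\tau(\ze-1)^2}\d\ze$ has the same value. Thus, by \eqref{h2},
$$\int_{\ii\R}\ze S(\ze)\big(\hat h_\tau(\la)-\e^{\tau\la}\big)\,\d\ze=0,\qquad\tau>0 .$$
Since $|\xi S(\ii\xi)|\le C(1+|\xi|)^{N-1}$, the integral of the absolute value is $O(\tau^{-N/2})$ on $(0,t]$, which is $\si$-integrable. So we may integrate \eqref{mix2} against $\ze S(\ze)\d\ze$, and this gives \eqref{AA}.
\end{proof}

For $\kk=-1$ and $R>0$ one would have to use $\cosh\sqrt z-\cosh R$ in place of $E$. This function has non-real zeros, and the argument does not apply.

\section{Proof of Theorem \ref{T1}}

Here $M$ is compact (see the Appendix), $\BB=C(M)$, and $L$ has compact resolvent. Its eigenvalues lie in $\{\re\la\le0\}$. The eigenvalue $0$ is algebraically simple, by the maximum principle and the boundedness of $P_t$. Hence $\BB$ is the direct sum of the constants and a closed invariant subspace $\BB_0$, on which the spectrum of $L$ consists of the non-zero eigenvalues.

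(a) We first locate these eigenvalues. Let $f\in\D$ with $0\le f\le1$. Apply \eqref{H+} with $R=\pi/2$ to $f$ and to $1-f$. Since $H_t1=\e^{-Nt}$, we get $|H_tf|\le1$. So $\sup_t\|H_tf\|_\infty<\infty$ for every $f\in\D$. Eigenfunctions belong to $\D$, and therefore $\hat h_t(\la)$ is bounded in $t$ for each eigenvalue $\la$.

Let $\la\ne0$ be an eigenvalue, and let $\ze=\sqrt{\oo^2-\la}$ with $\re\ze>0$. Then $\re\ze^2\ge\oo^2$ and $\ze\ne\oo$, so that $\re\ze>\oo$. The first term in \eqref{h2} is bounded in $t$, hence so is the second. This means that
$$\re(\ze-1)^2\ge\oo^2 .$$
In particular $|\re\ze-1|\ge\oo$. Since $\re\ze>\oo\ge1-\oo$, we conclude that $\re\ze>1$ and $|\arg(\ze-1)|<\pi/4$.

(b) Fix $t>0$ and $R\in[0,\pi]$, and let $c$ and $\si$ be as in Proposition \ref{P3}. We show that
\begin{equation}\label{op}
\int\big(H_\tau f-(\cos R)P_\tau f\big)\,\si(\d\tau)=(c-\pp_t)P_tf,\qquad f\in\BB.
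\end{equation}
For constant $f$ this is \eqref{mix} with $\la=0$. Let $f\in\BB_0$. By \eqref{sect}, there is $\theta_0<\pi/4$ such that the resolvent at $\la=\oo^2-\ze^2$ exists and is bounded when $|\ze|$ is large and $\theta_0\le|\arg\ze|\le\pi/2$. Bounded sets contain finitely many eigenvalues. So by (a) we can choose $\delta>0$ and $\theta\in(\theta_0,\pi/4)$ such that every non-zero eigenvalue has $|\arg(\ze-1-\delta)|<\theta$.

Let $\gamma$ be the image of the boundary of this sector under $\ze\mapsto\oo^2-\ze^2$. By Cauchy's theorem, $\gamma$ may be used as the contour in \eqref{Dun} on $\BB_0$. On $\gamma$, the real parts of $(\ze-1)^2$, $\ze^2$ and $(\ze+1)^2$ are at least $\delta'(1+|\ze|^2)$ for some $\delta'>0$. By \eqref{h2} and \eqref{tail},
$$\int\big(|\hat h_\tau(\la)|+|\e^{\tau\la}|\big)\,\si(\d\tau)\le C\e^{-\delta't|\ze|^2},\qquad\la\in\gamma .$$
Now Fubini's theorem and \eqref{mix} give \eqref{op}.

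(c) Multiply \eqref{mix} at $\la=\la_k$ by $d_k(r)$ and sum over $k\ge0$. By \eqref{cosq},
$$\int(\cos r-\cos R)\,q_\tau(r)\,\si(\d\tau)=(c-\pp_t)q_t(r).$$
Let $f\in\D$ with $0\le f\le1$. As $\si$ is positive, \eqref{op} and \eqref{H+} yield
$$(c-\pp_t)P_tf(x)\le\int\si(\d\tau)\int_0^R(\cos r-\cos R)q_\tau(r)\,m(\d r)=(c-\pp_t)V_t(R).$$
Since $c=\pp_t\log q_t(R)$, the function in (1) has a non-negative derivative. For measurable $f$ we apply this to $P_\vv f$ and let $\vv\to0$. Finally, taking $R=R(s)$ we get $P_tf(x)\ge V_t(R(s))$ for $t>s$, that is, $R(t)\ge R(s)$. This proves (1).

(d) For (2) we may assume $f\le1$. The upper bound is (1) with $R=0$. The lower bound is (1) with $R=\pi$, applied to $1-f$.

(e) Let $s<t$, and put $\eta=p_s(x,\cdot)/p_t(x,\cdot)$ and $\bar\eta=q_s/q_t$. These functions have mean one under $P_t(x,\cdot)$ and $q_t\,\d m$ respectively. By (2), $\bar\eta(\pi)\le\eta\le\bar\eta(0)$. We claim that
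\begin{equation}\label{hinge}
P_t[(\eta-a)^+](x)\le\int_0^\pi(\bar\eta-a)^+q_t\,\d m,\qquad a>0.
\end{equation}
If $a\ge\bar\eta(0)$ the left side is $0$, and if $a\le\bar\eta(\pi)$ it is $1-a$; in both cases \eqref{hinge} is clear. Otherwise $a=\bar\eta(R)$ for some $R$, and (1) with $f=1_{\{\eta>a\}}$ gives
$$P_t[(\eta-a)^+](x)=P_sf(x)-aP_tf(x)\le V_s(R)-aV_t(R)=\int_0^R(\bar\eta-a)q_t\,\d m .$$
So \eqref{hinge} holds. On a compact subinterval of $(0,\infty)$, a convex function is an affine function plus a positive mixture of the functions $(\cdot-a)^+$. This proves (3) for $s<t$. For $s>t$, exchange $s$ and $t$ and use the convex function $u\mapsto u\Phi(1/u)$.

(f) As in \cite[Proposition 2.4]{W10}, the H\"older and Young inequalities give
$$(P_sf)^\alpha\le(P_tf^\alpha)\big(P_t\eta^{\frac{\alpha}{\alpha-1}}\big)^{\alpha-1},\qquad P_s\log f\le\log P_tf+P_t(\eta\log\eta)$$
at the point $x$, for any $s,t>0$. So (4) follows from (3). \qed

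\section{Proof of Theorem \ref{T2}}

(a) For $\kk=1$ the monotonicity follows from Theorem \ref{T1}(2). Let $\kk=-1$, and let $f=P_\vv f_0$ with $f_0\in\D$ and $0\le f_0\le1$. On the contour in \eqref{Dun} we have
$$\big(|\hat h_\tau(\la)|+|\e^{\tau\la}|\big)|\e^{\vv\la}|\le C\exp\big(\vv\re\la+C|\la|^{1/2}\big),\qquad0<\tau\le t .$$
Since $\si$ is finite, Fubini's theorem, \eqref{mix} and Proposition \ref{P2} give
$$\big(\pp_t-\pp_t\log q_t(0)\big)P_tf=\int(H_\tau f-P_\tau f)\,\si(\d\tau)\ge0 .$$
So $P_tf(x)/q_t(0)$ is non-decreasing. Approximating $f$ by $P_\vv f$, we get the same for every bounded measurable $f\ge0$. The assertion for $p_t(x,y)$ follows by continuity in $y$.

(b) Let $N=n$ and $\pp M=\emptyset$. We may take $\mu$ to be the Riemannian volume. Let $\rho$ be the Riemannian distance, and let $\bar p_t(r)$ be the heat kernel of the space form, so that $\bar p_t(0)$ is a constant multiple of $q_t(0)$.

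Suppose that $p_t(x,y)/\bar p_t(0)$ is not strictly increasing. By (a) it is constant on an interval. It is real analytic in $t$, so it is constant on $(0,\infty)$. Letting $t\to0$ we see that $x=y$ and $p_t(x,x)=\bar p_t(0)$ for all $t$.

By \cite{CY}, the function $u_t:=\bar p_t(\rho(x,\cdot))$ is a subsolution of the heat equation, so that $p_t(x,\cdot)\ge u_t$ and $P_tu_t\ge u_{2t}$. Hence
$$\bar p_{2t}(0)=p_{2t}(x,x)=\int_Mp_t(x,\cdot)^2\,\d\mu\ge P_tu_t(x)\ge\bar p_{2t}(0).$$
It follows that $p_t(x,\cdot)=u_t$, and so $\int_Mu_t\,\d\mu=1$. By Bishop's inequality, this forces every ball around $x$ to have the same volume as in the space form. By the equality case of Bishop's theorem, $M$ is the space form. \qed

\section{Heat trace and convergence to equilibrium}

We first apply Theorem \ref{T2} to the spectrum.

\begin{cor}\label{C1}
Assume \eqref{CD} with $\kk=\pm1$. Let $M$ be compact, let $Z$ be a gradient, and let $0=\mu_0<\mu_1\le\cdots$ be the (Neumann) eigenvalues of $-L$. Then $\sum_j\e^{-t\mu_j}/q_t(0)$ is non-decreasing in $t$. Equivalently,
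$$\frac{\sum_j\mu_j\e^{-t\mu_j}}{\sum_j\e^{-t\mu_j}}\le-\pp_t\log q_t(0),\qquad t>0 .$$
In particular, if $M$ is a closed $n$-manifold with $\Ric\ge n-1>0$, then
$$\frac{\tr\e^{t\Delta_M}}{\tr\e^{t\Delta_{\mathbb S^n}}}$$
increases from $\mathrm{vol}(M)/\mathrm{vol}(\mathbb S^n)$ to $1$ as $t$ runs over $(0,\infty)$. It does so strictly unless $M$ is the unit sphere.
\end{cor}

\begin{proof}
Integrate Theorem \ref{T2} over the diagonal. On the unit sphere the heat trace equals $q_t(0)$. The two limits are the usual asymptotics of the heat trace.
\end{proof}

Next we let the larger time in Theorem \ref{T1} tend to infinity. For the Laplacian on a closed manifold this recovers what the symmetrization method of \cite{BG} gives. Our proof uses neither symmetry nor an isoperimetric inequality.

\begin{cor}\label{C2}
Assume \eqref{CD} with $\kk=1$, and let $\mu$ be the invariant probability measure of $P_t$. Then for all $t>0$, $x,y\in M$ and every convex $\Phi$ on $(0,\infty)$,
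$$q_t(\pi)\le p_t(x,y)\le q_t(0),\qquad\int_M\Phi(p_t(x,\cdot))\,\d\mu\le\int_0^\pi\Phi(q_t)\,\d m .$$
\end{cor}

\begin{proof}
Since $M$ is compact, $p_T\to1$ uniformly as $T\to\infty$. Also $q_T\to1$ uniformly. Now apply Theorem \ref{T1}(2) and (3) to the times $t$ and $T$.
\end{proof}

At the other end, when $N=n$ and $\mu$ is the Riemannian volume, letting the smaller time tend to zero in Theorem \ref{T2} gives the bound $p_t(x,x)\ge\bar p_t(0)$ of \cite{CY}.

\section{Appendix}

We justify the definition of $G_t$ and $H_t$, and recall why $M$ is compact when $\kk=1$. Condition \eqref{CD} is assumed throughout.

Let $K=(N-1)\kk$. By \cite[Theorem 1.1(4)]{W11}, which allows a convex boundary and a non-gradient drift (see \cite{BL} for the original argument),
$$P_tf^2-(P_tf)^2\ge\frac{\e^{2Kt}-1}{K}|\nn P_tf|^2+\frac{\e^{2Kt}-1-2Kt}{K^2N}(LP_tf)^2$$
for smooth compactly supported $f$ satisfying the Neumann condition. By bounded pointwise approximation and local parabolic regularity, we get
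\begin{equation}\label{an}
\sqrt t\,\|\nn P_tf\|_\infty+t\,\|LP_tf\|_\infty\le C\|f\|_\infty,\qquad0<t\le1,
\end{equation}
for all bounded measurable $f$. On the (complexified) Banach space $\BB$, $P_t$ is a strongly continuous contraction semigroup. By \eqref{an} and \cite[Theorem II.4.6]{EN} it is analytic. So there is $\vartheta\in(0,\pi/2)$ such that its generator, again denoted by $L$, satisfies
\begin{equation}\label{sect}
\|(\la-L)^{-1}\|\le\frac{C}{1+|\la|}
\end{equation}
outside the open sector $\{|\arg(2-\la)|<\vartheta\}$. Let $\phi$ be an entire function which decays exponentially in this sector. Integrating over the positively oriented boundary of the sector, we define
\begin{equation}\label{Dun}
\phi(L)=\frac1{2\pi\ii}\int\phi(\la)(\la-L)^{-1}\,\d\la .
\end{equation}
This calculus is multiplicative. It sends $\e^{t\la}$ to $P_t$ and $\la\phi(\la)$ to $L\phi(L)$. For $t>0$ it applies to $\hat g_t$ and $\hat h_t$, which are $O\big(\exp(t\re\la+C|\la|^{1/2})\big)$.

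\begin{lem}\label{LA}
For $f\in\D$, the functions $g=G_tf$ and $h=H_tf$ are smooth on $[0,\infty)\times M$, satisfy the Neumann condition and solve \eqref{sys}. They and their gradients are bounded on $[0,T]\times M$ for each $T>0$. They are real if $f$ is real.
\end{lem}

\begin{proof}
Write $f=P_{2\vv}f_0$ with $f_0\in\BB$. Then $G_tf=P_\vv[\phi_t(L)f_0]$, where $\phi_t(\la)=\hat g_t(\la)\e^{\vv\la}$. Because of the factor $\e^{\vv\la}$, we may differentiate \eqref{Dun} any number of times in $t\in[0,\infty)$. So $t\mapsto\phi_t(L)f_0$ is a smooth curve in $\BB$, and the same holds with $\hat h_t$ in place of $\hat g_t$. The operator $P_\vv$ maps $\BB$ continuously into the smooth functions satisfying the Neumann condition, and \eqref{an} bounds the gradients. The system \eqref{sys} follows from
$$\pp_t\hat g_t=(\la+(N-2)\kk)\hat g_t+2\hat h_t,\qquad\pp_t\hat h_t=(\la-N\kk)\hat h_t-2\kk\la\hat g_t,$$
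together with $\hat g_0=0$ and $\hat h_0=1$. Finally, $\hat g_t$ and $\hat h_t$ are real on the real axis, which gives the last assertion.
\end{proof}

Now let $\kk=1$. Since the boundary is convex, two interior points are joined by a minimal unit speed geodesic $\gamma:[0,l]\to M\setminus\pp M$ (see \cite{W14}). Let $\chi$ vanish at $0$ and $l$, and put $b=\<Z,\dot\gamma\>$. The second variation formula and \eqref{CD} give
$$0\le\int_0^l\Big((n-1)\chi'^2-(N-1)\chi^2+2\chi\chi'b-\frac{\chi^2b^2}{N-n}\Big)\le(N-1)\int_0^l(\chi'^2-\chi^2).$$
Hence $l\le\pi$, and $M$ is compact. This is the usual Bonnet--Myers argument, cf.\ \cite{Q}.

\end{document}
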